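\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Ho}{\mathsf{H}}
\newcommand{\btop}{b_{\mathrm{top}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\St}{St}
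\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGU}{PGU}

\begin{document}

\title[A sharp quantitative form of Quillen's conjecture]{A sharp quantitative form of Quillen's conjecture at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $G$ a finite group with no nontrivial normal $p$-subgroup.
We prove that the reduced rational homology of the Quillen poset $\A_p(G)$ has total dimension at least the order of a Sylow $p$-subgroup of $G$.
The rational form of Quillen's conjecture says that this dimension is at least $1$.
Our bound is attained by the groups of Lie type in characteristic $p$, whose homology is the Steinberg module.
The proof rests on a version of homology propagation which counts the classes that it produces.
\end{abstract}

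\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. Write $\A_p(G)$ for the poset of nontrivial elementary abelian $p$-subgroups of $G$, identified with its order complex, and put
\[ b(G)=\sum_{i\geq -1}\dim \tilde H_i(\A_p(G),\QQ). \]
Quillen \cite{Qui78} showed that $\A_p(G)$ is contractible when the largest normal $p$-subgroup $O_p(G)$ is nontrivial, and he conjectured that this never happens otherwise. We compare the following two statements, where $|G|_p$ is the order of a Sylow $p$-subgroup.

\medskip
\begin{tabular}{cl}
($\QQ$-QC) & If $O_p(G)=1$ then $b(G)\geq 1$.\\
(St-QC) & If $O_p(G)=1$ then $b(G)\geq |G|_p$.
\end{tabular}
\medskip

The first is the rational form of Quillen's conjecture. The second is modelled on the basic example of the subject. If $G$ is a simple group of Lie type in characteristic $p$, then $\A_p(G)$ is homotopy equivalent to the building, and by the Solomon--Tits theorem its homology is the Steinberg module, of dimension $|G|_p$. Thus (St-QC) says that, for a given Sylow order, no group with $O_p(G)=1$ has less homology than a building.

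Quillen proved ($\QQ$-QC) for solvable groups, and Aschbacher and Kleidman \cite{AK90} proved it for almost simple groups. For $p>5$, Aschbacher and Smith \cite{AS93} reduced it to a question on unitary groups. Piterman \cite{Pit21} extended this reduction to $p=5$ by attaching subgroups through their centralizers, and Piterman and Smith \cite{PS25} reached $p=3$. D\'iaz Ramos \cite{DR23} settled the unitary question, and with it all odd primes. After further reductions at $p=2$ (see \cite{Pit26b}), a proof for all primes was given in the recent preprint \cite{OAI26}.

These proofs carry one homology class from a centralizer to $G$, or they end with a congruence for a fixed point set. They do not compare $b(G)$ with $|G|_p$. Such a comparison is available when the reduced Euler characteristic $\tilde\chi(\A_p(G))$ is nonzero, since $|G|_p$ divides it by Brown's theorem \cite{Bro75}. This non-vanishing, considered in \cite{JM12}, holds for $p$-solvable groups with $O_p(G)=1$ and abelian Sylow $p$-subgroups \cite{HI88}, and for almost simple groups when $p\geq 7$ \cite{Pit26a}. Our main result needs no assumption on the Euler characteristic or on the structure of $G$.

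\begin{mainthm}\label{main}
Let $p$ be an odd prime and $G$ a finite group with $O_p(G)=1$. Then
\[ \sum_i \dim \tilde H_i(\A_p(G),\QQ)\ \geq\ |G|_p. \]
\end{mainthm}

Equality holds for every direct product of simple groups of Lie type in characteristic $p$. The theorem also gives a bound at each radical $p$-subgroup.

\begin{maincor}\label{radical}
Let $p$ be odd and let $R\leq G$ be a $p$-subgroup with $R=O_p(N_G(R))$. Over any field, the reduced homology of the poset of $p$-subgroups of $G$ properly containing $R$ has dimension at least $|N_G(R):R|_p$.
\end{maincor}

We argue under the following inductive assumption.
\begin{quote}
(H1)\quad Every group of order less than $|G|$ satisfies (St-QC).
\end{quote}
As in \cite{AS93,Pit21}, we multiply cycles of an extension of a normal subgroup $M$ by cycles of its centralizer. The difficulty is that the centralizer may have a much smaller Sylow $p$-subgroup than $G$. We recover the loss in three ways. Conjugate extensions give independent classes (Lemma \ref{propagation}). The centralizer can be enlarged without changing its homotopy type, so that (H1) applies to a larger group (Corollary \ref{criterion}). Finally, we construct enough cycles in the extension to make up for the automorphisms of $M$ that remain. The outcome is the next theorem.

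\begin{mainthm}\label{elimination}
Let $p$ be odd. Suppose that $G$ satisfies (H1) and that:
\begin{quote}
(H2)\quad $G$ has a minimal normal subgroup which is either abelian of odd order, or a direct power of a simple group $L$ such that
\begin{itemize}
\item[(a)] $p$ divides $|L|$ but not $|\Out(L)|$, or
\item[(b)] $p$ divides $|\Out(L)|$, $L$ is of Lie type in odd characteristic, and $(L,p)$ is not $(D_4(3^f),3)$ with $3\nmid f$.
\end{itemize}
\end{quote}
Then $G$ satisfies (St-QC).
\end{mainthm}

For a minimal counterexample, Theorem \ref{elimination} forces $\tilde\chi(\A_p(G))$ to be odd, and Brown's theorem ends the proof.

We use the classification of the finite simple groups and the results of \cite{AS93,DR23} recalled in Theorem \ref{QD}. We do not use ($\QQ$-QC) itself. The prime $2$ is not covered, and we do not know whether (St-QC) holds there.

\section{Preliminary results}

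Groups are finite, simple groups are non-abelian, and homology has rational coefficients. We follow \cite{GLS98} for groups of Lie type, count the Tits group as sporadic, and write $L_n^+=L_n$ and $L_n^-=U_n$. The $p$-rank of $G$ is $m_p(G)$, and $\btop(G)=\dim\tilde H_{m_p(G)-1}(\A_p(G))$.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item If $O_p(G)\neq1$ then $\A_p(G)$ is contractible. Also $\A_p(G_1\times G_2)\simeq \A_p(G_1)*\A_p(G_2)$, so $b$ and $\btop$ are multiplicative.
\item If a subgroup of $G$ of prime power order normalizes no member of $\A_p(G)$, then $b(G)\geq |G|_p$.
\item If $p$ divides $|G|$, then $G$ fixes no nonzero vector of $\tilde H_*(\A_p(G))$.
\item Let $D\leq G$. If $O_p(C_D(E))\neq 1$ for all $E\in\A_p(G)$ with $E\cap D=1$, then $\A_p(D)\simeq\A_p(G)$.
\item Let an abelian $p$-group $B$ act on $N$. Then $\A_p(N)^B\simeq \A_p(C_N(B))$. If $O_p(C_N(B))=1$, then $O_p(C_N(B'))=1$ for all $B'\leq B$.
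\item If $N$ is a normal $p'$-subgroup of $G$, then $b(G)\geq b(G/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is in \cite[Section 2]{Qui78} and (4) is in \cite[Section 2]{Pit21}. Part (3) follows from the contractibility of the orbit space \cite{Sym98}. If the subgroup in (2) is an $s$-group, then $\tilde\chi(\A_p(G))\equiv -1 \pmod s$, and Brown's theorem applies.

The equivalence in (5) is $E\mapsto C_E(B)$. If $Q=O_p(C_N(B'))\neq 1$, then $C_Q(B)$ is a nontrivial normal $p$-subgroup of $C_N(B)$.

For (6), Sylow's theorem shows that each chain of $\A_p(G/N)$ lifts to $\A_p(G)$, uniquely up to $N$-conjugacy. So $\tilde H_*(\A_p(G/N))$ is the space of $N$-coinvariants of $\tilde H_*(\A_p(G))$.
\end{proof}

The next two lemmas follow the fixed point method of \cite{AK90}; see also \cite[Section 6]{Pit26a}.

\begin{lemma}\label{unipotent}
Let $L$ be a simple group of Lie type in characteristic $r\neq p$. A Sylow $r$-subgroup $U$ of $L$ normalizes no nontrivial $p$-subgroup of $\Aut(L)$.
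\end{lemma}

\begin{proof}
Suppose that $U$ normalizes the $p$-subgroup $E$. The proper subgroup $(E\cap L)U$ lies in a proper parabolic subgroup $P$, and $C_{\Aut(L)}(O_r(P))$ is an $r$-group \cite[Theorems 2.6.7 and 2.6.5]{GLS98}. The groups $E\cap L$ and $O_r(P)\leq U$ normalize each other, so they commute and $E\cap L=1$. Then $[E,U]=1$, whence $E=1$.
\end{proof}

\begin{lemma}\label{simple}
If $p$ is odd and $L$ is simple, then $b(L)\geq |L|_p$.
\end{lemma}

\begin{proof}
For Lie type in characteristic $p$ this is the Solomon--Tits theorem. In the other cases we use Lemma \ref{basic}(2). Lemma \ref{unipotent} covers Lie type. A Sylow $2$-subgroup of a sporadic group normalizes no nontrivial $p$-subgroup, except for $M_{11}$ and $Ly$ with $p=3$ \cite{KM03,Atlas}. For these two, take a subgroup of order $11$ or $67$, respectively. It is self-centralizing. It normalizes no member of $\A_3(L)$, because $3$ has order $5$ modulo $11$ and order $22$ modulo $67$, while $|M_{11}|_3=3^2$ and $|Ly|_3=3^7$.

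Let $L$ be alternating of degree $n\geq5$. Choose an odd prime $s\neq p$ such that the remainder of $n$ modulo $s$ is less than $p$. For $p\geq 5$ take $s=3$, and for $p=3$ take a prime $s\geq5$ dividing $n(n-1)(n-2)$. Suppose that an $s$-cycle $c$ normalizes $E\in\A_p(L)$. If $c$ stabilized every $E$-orbit, it would act as an affine map on the orbit containing its support. Then $s=p^j-p^i$ would be even. So $c$ moves an $E$-orbit. This orbit must be a point, and hence $E$ fixes the support of $c$ pointwise. Therefore the group generated by $\lfloor n/s\rfloor$ disjoint $s$-cycles normalizes no member of $\A_p(L)$.
\end{proof}

A \emph{$p$-extension} of a simple group $L$ is a split extension $L\rtimes B\leq\Aut(L)$ with $B$ an elementary abelian $p$-group, possibly trivial.

\begin{theorem}[{\cite[Theorem 3.1]{AS93}, \cite[Theorem B]{DR23}}]\label{QD}
Let $p$ be odd and let $L$ be a simple group of Lie type in odd characteristic different from $p$. Then every $p$-extension $H$ of $L$ has $\btop(H)>0$.
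\end{theorem}

Among these groups, \cite{AS93} leaves out only certain $U_n(q)$ with $p\mid q+1$, and those are treated in \cite{DR23}.

\section{The quantitative propagation lemma}

In this section $p$ is arbitrary. We first fix a convenient chain complex.

Let $A$ be an elementary abelian $p$-group of rank $k\geq0$. Let $\St(A)$ be the space of linear combinations of complete flags $1=A_0<\dots<A_k=A$ that are killed by the deletion of $A_i$, for each $0<i<k$. A basis $a_1,\dots,a_k$ of $A$ gives a nonzero element $[a_1,\dots,a_k]\in\St(A)$, the signed sum of the flags defined by its orderings. Put
\[ \K(G)=\bigoplus_{A\in\A_p(G)\cup\{1\}}\St(A), \]
with $\St(A)$ in degree $\rk A$. The differential deletes the top term of a flag, with the sign chosen so that
\[\partial[a_1,\dots,a_k]=\sum_i(-1)^{i-1}[a_1,\dots,\hat a_i,\dots,a_k].\]
The filtration of $\A_p(G)$ by rank and the Solomon--Tits theorem give $H_k(\K(G))\cong\tilde H_{k-1}(\A_p(G))$ as $G$-modules. We write $\Z(G)$ for the space of cycles of degree $m_p(G)$. It has dimension $\btop(G)$.

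For a simplicial complex $\Delta$, let $\Ch(\Delta)$ be the augmented chain complex graded by the number of vertices, and let $\Ho(\Delta)$ be its homology. Then $\Ch(\Delta*\Lambda)=\Ch(\Delta)\otimes\Ch(\Lambda)$. Call a finite $G$-complex $\Delta$ \emph{$p$-local} if the stabilizer $G_\sigma$ of each nonempty simplex fixes it pointwise and has $O_p(G_\sigma)\neq1$. Consider the subcomplex
\[ \K(G;\Delta)=\bigoplus_A\St(A)\otimes\Ch(\Delta^A)\ \subseteq\ \K(G)\otimes\Ch(\Delta). \]
It is an algebraic form of the attachments in \cite{SW94,Pit21,Pit26b}. The component of a chain $z$ at $A$ is denoted $z_A$.

\begin{lemma}\label{model}
If $\Delta$ is $p$-local, then $\K(G;\Delta)$ and $\K(G)$ have the same homology.
\end{lemma}

\begin{proof}
Filter by the degree in $\Ch(\Delta)$. The graded pieces are sums of shifts of the complexes $\K(G_\sigma)$. The empty simplex gives $\K(G)$, and the others give acyclic complexes.
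\end{proof}

\begin{hypothesis}\label{setup}
$O_p(G)=1$, $M$ is a minimal normal subgroup of $G$, $\bar G=G/M$ and $C=C_G(M)M/M$. The complex $\Delta$ is empty, or $\A_p(M)$, or, when $M$ is a power of a simple group of Lie type in characteristic $p$, the barycentric subdivision of the building of $M$.
\end{hypothesis}

In the last case $\Delta$ is the poset of unipotent radicals of proper parabolic subgroups, and it is $\Aut(M)$-homotopy equivalent to $\A_p(M)$ \cite{TW91}. Note that $\bar G/C$ embeds in $\Out(M)$. Each $p$-subgroup of $C$ is the image of a unique $p$-subgroup of $C_G(M)$, so $O_p(C)=1$. Moreover, $M$ acts trivially on $\A_p(C)$ and $C_G(M)$ acts trivially on $\Delta$. Taking the smallest term of a chain, we see that $\Delta*\A_p(C)$ is a $p$-local $G$-complex.

\begin{definition}
An elementary abelian $p$-subgroup $B\leq\bar G$ is \emph{admissible} if $O_p(C_C(B))=1$. Its preimage in $G$ is denoted $H_B$.
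\end{definition}

The trivial group is admissible, and so is every subgroup of an admissible group, by Lemma \ref{basic}(5). If $B$ is admissible then $B\cap C=1$.

The following lemma is a counting version of the propagation lemmas in \cite[Lemma 0.27]{AS93} and \cite[Section 3]{Pit21}.

\begin{lemma}\label{propagation}
Assume Hypothesis \ref{setup} and let $B$ be admissible. Let $\T$ be a set of elementary abelian $p$-subgroups of $H_B$ of rank $k$, all with image $B$. Suppose that whenever $A\in\T$ and $A<A'\in\A_p(G)$, either $\bar{A'}$ is not admissible or $\Ho(\Delta^{A'})=0$. Let $\tau$ be the rank of the map
\[ z\mapsto([z_A])_{A\in\T}\in\bigoplus_{A\in\T}\St(A)\otimes\Ho(\Delta^A), \]
defined on the cycles of $\K(H_B;\Delta)$ that involve only subgroups of rank at most $k$. Then
\[ b(G)\ \geq\ |\bar G:N_{\bar G}(B)|\cdot\tau\cdot b(C_C(B)). \]
\end{lemma}

\begin{proof}
Put $\Lambda=\A_p(C)$ and $K=\K(G;\Delta*\Lambda)$. By Lemma \ref{model}, $\dim H_*(K)=b(G)$. For $A\in\T$, the summands indexed by the $A'\geq A$ form a quotient complex of $K$. In this quotient, the summand of $A$ is a subcomplex. For $A'>A$ the complex $\Ch(\Delta^{A'})\otimes\Ch(\Lambda^{A'})$ is acyclic, by the hypothesis and Lemma \ref{basic}(5). So the summand of $A$ carries all the homology of the quotient, and we get a map
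\[ \rho_A:H_*(K)\to\St(A)\otimes\Ho(\Delta^A)\otimes\Ho(\Lambda^B). \]
Now $\K(H_B;\Delta)\otimes\Ch(\Lambda^B)$ is a subcomplex of $K$. For $z$ as in the statement and a cycle $v$ of $\Ch(\Lambda^B)$, we have $\rho_A[z\otimes v]=[z_A]\otimes[v]$. This gives $\tau\cdot b(C_C(B))$ classes whose images under $(\rho_A)_{A\in\T}$ are independent.

Transport these classes and maps to each conjugate of $B$. If $B^g\neq B$, then $H_{B^g}$ contains no member of $\T$. So the maps $\rho_A$ with $A\in\T$ vanish on the classes attached to $B^g$. Hence all the classes are independent.
\end{proof}

Suppose now that $B$ is a maximal admissible subgroup, as in \cite[Section 4]{Pit21}, and that $\Delta$ is $\A_p(M)$ or the building. The set $\T$ of complements to $M$ in $H_B$ satisfies the hypothesis of the lemma. Indeed, if $A'>A\in\T$ and $\bar{A'}$ is admissible, then $\bar{A'}=B$. Thus $A'\cap M\neq1$, and $\Delta^{A'}\simeq\A_p(C_M(A'))$ is contractible. We write $\tau(B)$ for the resulting number $\tau$.

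\begin{corollary}\label{criterion}
Assume (H1) and Hypothesis \ref{setup}. Let $B$ be maximal admissible and let $X$ be a Sylow $p$-subgroup of $N_{\bar G}(B)$. Let $X_0$ be a normal subgroup of $X$ with $X\cap C\leq X_0$ and $X_0\cap B=1$. If $\tau(B)\geq|M|_p\,|X:X_0|$, then $b(G)\geq|G|_p$.
\end{corollary}

\begin{proof}
Let $D=C_C(B)$ and $Y=DX_0$. Since $B$ is normal in $X$, we have $[X_0,B]=1$, and so $Y$ centralizes $B$. As $X\cap D\leq X_0$, the group $X_0$ is a Sylow $p$-subgroup of $Y$. Therefore $Y\cap B\leq X_0\cap B=1$.

Let $E\in\A_p(Y)$. Then $EB>B$ is elementary abelian and not admissible, that is, $O_p(C_D(E))\neq1$. By Lemma \ref{basic}(4), $b(Y)=b(D)$. This number is positive by (H1), so $O_p(Y)=1$. Applying (H1) to $Y$ gives $b(D)\geq|X_0|$. By Lemma \ref{propagation},
\[ b(G)\geq|\bar G:N_{\bar G}(B)|\cdot|M|_p\cdot|X|\geq|G|_p.\qedhere \]
\end{proof}

\begin{remark}\label{split}
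Suppose that some $\Pi\leq\Aut(M)$ maps isomorphically onto a Sylow $p$-subgroup of $\Out(M)$. After conjugating $\Pi$ in $\Aut(M)$, we get a homomorphism $X\to\Pi$ with kernel $X\cap C$. Then $H_B\cong M\rtimes B$, with $B$ acting through $\Pi$. For abelian $M$ this follows from the Schur--Zassenhaus theorem. For non-abelian $M$ it holds because $H_B$ embeds in $\Aut(M)$. In this situation we regard $B$ as a subgroup of $H_B$.
\end{remark}

We close the section with a residue argument. Similar arguments are used in \cite{OAI26} to restrict cycles to subgroups. It works equally with complex coefficients.

\begin{lemma}\label{residue}
Let $N$ be normal in $H$, and suppose that all elementary abelian $p$-subgroups of $H$ of maximal rank meet $N$ in the same rank $j$. Let $0\neq z\in\Z(H)$. Then there is such a subgroup $A=A'\times(A\cap N)$ with $m_p(C_N(A'))=j$, and a $C_N(A')$-linear map $\Z(H)\to\Z(C_N(A'))$ which is nonzero on $z$.
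\end{lemma}

\begin{proof}
Choose $A$ with $z_A\neq0$. A nonzero element of $\St(A)$ involves a flag opposite to any prescribed flag, since the non-opposite flags span a contractible subcomplex. So $z_A$ involves a flag passing through a complement $A'$ of $A\cap N$. Let $\phi$ be its part up to $A'$. We have $m_p(C_N(A'))=j$ because $A$ has maximal rank.

Send a flag $(\phi<E_1<\dots<E_j)$ to $(1<E_1\cap N<\dots<E_j\cap N)$, and send the flags that do not begin with $\phi$ to zero. By hypothesis $E_j=A'\times(E_j\cap N)$, and so $E_i=A'\times (E_i\cap N)$ for all $i$. Hence the map is injective on the flags that begin with $\phi$, and it commutes with the deletion of each $E_i$. The lemma follows.
\end{proof}

\section{Normal subgroups of order prime to \texorpdfstring{$p$}{p} or of characteristic \texorpdfstring{$p$}{p}}

From now on $p$ is odd. We often use that $(n!)_p\leq\gamma^{n-1}$ for $n\geq1$, where $\gamma=p^{1/(p-1)}\leq\sqrt3$. In the proofs of Theorems \ref{torus}, \ref{noouter} and \ref{cross} we may assume that $O_p(G)=1$, and we keep the notation of Section 3. The cycles $\zeta_y$ below are the octahedral spheres of \cite{Qui78,DR18}.

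\begin{theorem}\label{torus}
Suppose that $G$ satisfies (H1) and that:
\begin{quote}
(H2)\quad $G$ has a minimal normal subgroup $M$ which is abelian of odd order, or $M=L^t$ with $L$ as in Theorem \ref{elimination}(b) and $L$ either a $p'$-group or of characteristic $p$.
\end{quote}
Then $G$ satisfies (St-QC).
\end{theorem}

\begin{proof}
(1) \emph{There is a group $\Pi$ as in Remark \ref{split} which acts faithfully on an abelian $p'$-subgroup $T\leq M$ of odd order. In characteristic $p$, the group $\Pi$ normalizes two opposite Borel subgroups containing $T$.}

If $M$ is abelian, take $T=M$. Otherwise $p$ does not divide $|\Inndiag(L):L|$. So a Sylow $p$-subgroup $P$ of the group of standard field and graph automorphisms maps isomorphically onto one of $\Out(L)$ \cite[Theorem 2.5.12]{GLS98}. It suffices to find a suitable $T_0\leq L$ on which $P$ is faithful. We then take $T=T_0^t$, and let $\Pi$ be the wreath product of $P$ with a Sylow $p$-subgroup of $\Sym_t$.

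If $L$ is a $p'$-group, then $P$ consists of field automorphisms, and we take for $T_0$ the center of a standard root subgroup.

If $L$ has characteristic $p$, let $T_0$ be the odd part of the Cartan subgroup. Our assumptions imply that $L$ is defined over a field of order $q_0^p$, where for ${}^3D_4(q)$ with $p=3$ we use $\mathbb F_{q^3}$. The number $(q_0^p-1)/(q_0-1)$ is odd and prime to $q_0-1$. Let $\lambda$ be an element of this order in the field. An element of order $p$ of $P$ which is nontrivial on the field moves $h_\alpha(\lambda)\in T_0$, for a root $\alpha$ that it fixes and whose parameters range over this field. The only other elements of order $p$ are the trialities of $D_4$, and they move $h_\alpha(\lambda)$ for an end node $\alpha$. This proves (1).

By coprime action we may replace $T$ by its socle, so that its Sylow subgroups are elementary abelian. Let $B$ be maximal admissible, of rank $k$, and let $X$ act on $M$ as in Remark \ref{split}. Write $[T,B]=T_1\times\dots\times T_s$, where $T_j=[C_T(B_j),B]\neq1$ for distinct hyperplanes $B_j$ of $B$. Put $\nu=\prod_j(|T_j|-1)$. Let $X_0$ be the kernel of $X$ on $[T,B]$. Then $X\cap C\leq X_0$ and $X_0\cap B=1$.

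\smallskip
(2) \emph{$|X:X_0|\leq\nu$.}

Let $\ell$ be a prime dividing $|[T,B]|$, let $e$ be its order modulo $p$, and put $Q=\ell^e$. The Sylow $\ell$-subgroup of $T_j$ has order $Q^{n_j}$ for some $n_j\geq 0$. Put $n=\sum_j n_j$. Since $Q-1$ is even,
\[ |\GL_{en}(\ell)|_p=(Q-1)_p^n\,(n!)_p\leq\Big(\frac{\sqrt3\,(Q-1)}2\Big)^n\leq\prod_{n_j>0}(Q^{n_j}-1). \]
Multiplying over $\ell$ gives $|\Aut([T,B])|_p\leq\nu$.

\smallskip
(3) \emph{$\tau(B)\geq|M|_p\,\nu$.}

As $B$ is faithful on $T$, we may assume that $B_1\cap\dots\cap B_k=1$. Choose a basis $a_1,\dots,a_k$ of $B$ with $B_j=\langle a_i:i\neq j\rangle$ for $j\leq k$. For each of the $\nu$ elements $y=y_1\cdots y_s$ with $1\neq y_j\in T_j$, put
\[ \zeta_y=(y_1-1)\cdots(y_k-1)\,y_{k+1}\cdots y_s\cdot[a_1,\dots,a_k]\in\K(TB). \]
This is a cycle, because $y_j$ fixes the $j$th face of $[a_1,\dots,a_k]$. If $y'$ is another element of the same form, the component of $\zeta_y$ at the conjugate ${}^{y'}\!B$ is nonzero exactly when $y'=y$. If $M$ is a $p'$-group, then $\Delta$ is empty and (3) follows.

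In characteristic $p$, let $\Delta$ be the subdivided building. Let $c^+,c^-$ be the chambers given by (1), let $\Sigma$ be the apartment containing them, and let $U$ be the unipotent radical of the stabilizer of $c^-$. Let $o$ be the number of $B$-orbits on the nodes of the diagram of the building. Then $\Sigma^B$ is a sphere of dimension $o-1$. Also $\dim\Delta^B=o-1$, since a $B$-invariant parabolic subgroup has $B$-invariant type. The fundamental cycle $\sigma$ of $\Sigma^B$ involves a simplex $\eta$ having the barycenter of $c^+$ as a vertex.

Since $T$ fixes $\Sigma$ pointwise, the chains $u(\zeta_y\otimes\sigma)$ with $u\in U$ are cycles of $\K(H_B;\Delta)$. The only chamber of $u\Sigma$ opposite to $c^-$ is $uc^+$, and it determines $u$. So the component of $u(\zeta_y\otimes\sigma)$ at the pair $({}^{u'y'}\!B,\,u'\eta)$ is nonzero exactly when $(u',y')=(u,y)$. The components of these cycles lie in the top degree of the fixed complexes, where there are no boundaries. Hence $\tau(B)\geq|U|\,\nu=|M|_p\,\nu$.

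\smallskip
By (2) and (3), Corollary \ref{criterion} applies.
\end{proof}

\section{Components without outer automorphisms of order \texorpdfstring{$p$}{p}}

For ($\QQ$-QC), components of this kind were eliminated in \cite{PS22}. Here we must also account for the elements that permute them.

\begin{theorem}\label{noouter}
Suppose that $G$ satisfies (H1) and that:
\begin{quote}
(H2)\quad $G$ has a minimal normal subgroup $M=L^t$, where $L$ is simple and $p$ divides $|L|$ but not $|\Out(L)|$.
\end{quote}
Then $G$ satisfies (St-QC).
\end{theorem}

\begin{proof}
Let $B$ be maximal admissible, of rank $k$, and let $\Delta=\A_p(M)$. By Remark \ref{split}, we may assume that $X$ acts by permuting the coordinates of $M$ and that $H_B=M\rtimes B$. Let $\Omega$ be the set of coordinates moved by $B$, let $n=|\Omega|$, and let $X_0$ be the kernel of $X$ on $\Omega$. Then $X\cap C\leq X_0$, $X_0\cap B=1$ and $|X:X_0|\leq3^{n/2}$.

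Write $M=M_1\times M_0$ with $M_1=L^\Omega$, and put $\Delta_i=\A_p(M_i)$. For each elementary abelian $p$-subgroup $A\leq M_1B$, the shuffle product $\Ch(\Delta_1^A)\otimes\Ch(\Delta_0)\to\Ch(\Delta^A)$ is an isomorphism in homology. These maps form a chain map $\K(M_1B;\Delta_1)\otimes\Ch(\Delta_0)\to\K(H_B;\Delta)$. Let $\tau_1$ be the number $\tau$ computed in $\K(M_1B;\Delta_1)$ for the complements to $M_1$. By Lemma \ref{simple},
\[ \tau(B)\geq\tau_1\,b(M_0)\geq\tau_1\,|M_0|_p. \]

We claim that $\tau_1\geq|M_1:C_{M_1}(B)|$. Since $B$ is faithful on $\Omega$, there are linear characters $\chi_1,\dots,\chi_k$ occurring in $\CC\Omega$ which form a basis of the dual group of $B$. Let $a_1,\dots,a_k$ be the dual basis. For $J\subseteq\{1,\dots,k\}$ let $A_J=\langle a_j:j\in J\rangle$, let $[a_J]\in\St(A_J)$ be the element given by this basis, and let $o_J$ be the number of $A_J$-orbits on $\Omega$. Write $o$ for the number of $B$-orbits. The number $o_J$ counts the characters of $B$ in $\CC\Omega$ that are trivial on $A_J$, so $o_J\geq o+k-|J|$. Consider the subcomplex
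\[ W=\bigoplus_J\ [a_J]\otimes\Ch(\Delta_1^{A_J})\ \subseteq\ \K(M_1B;\Delta_1). \]
Let $d$ be the lowest degree in which $\Ho(\A_p(L))$ is nonzero. It exists by Lemma \ref{simple}, and $d\geq1$ because $p$ divides $|L|$. As $C_{M_1}(A_J)\cong L^{o_J}$, the homology of the summand of $J$ begins in total degree
\[ |J|+d\,o_J\geq k+d\,o. \]
So the subcomplex $W'$ given by the proper subsets $J$ has no homology in degree $k+do-1$. Therefore a nonzero class of degree $k+do$ in $W/W'$ lifts to a cycle of $W$. This cycle involves exactly one complement, namely $B$, and its component there is not a boundary. Its conjugates under $M_1$ prove the claim.

Every $B$-orbit on $\Omega$ has length at least $3$, so $\tau_1\geq|L|^{2n/3}$. A simple group has two Sylow $p$-subgroups that meet trivially \cite{ZM96}, so $|L|\geq|L|_p^2$. As $|L|\geq60$, we get $|L|^{2/3}\geq60^{1/6}|L|_p\geq\sqrt3\,|L|_p$. Thus $\tau(B)\geq3^{n/2}|M|_p$, and Corollary \ref{criterion} applies.
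\end{proof}

\section{Components in odd characteristic different from \texorpdfstring{$p$}{p}}

For a simple group $L$ put $w(L)=\gamma\,|\Aut(L)|_p$, so that $|\Aut(L^t)|_p\leq w(L)^t$. For most groups in this section, every nontrivial irreducible representation has dimension at least $w(L)$ (Lemma \ref{degrees}). The groups $U_n(5)$ with $p=3$ require some preparation.

The \emph{Weil characters} of $\SU_n(5)$ are the irreducible constituents of the restriction of the character $\omega_n(g)=(-1)^n(-5)^{\dim\ker(g-1)}$ of $\GU_n(5)$. Since $\omega_n$ restricts to $5^{n-k}\omega_k$ on $\GU_k(5)$, a Weil character restricts on $\SU_k(5)$ to a sum of Weil characters. The connection between frames and the partition lattice that we use next also plays a role in \cite{OAI26}.

\begin{lemma}\label{weil}
Let $p=3$, $k\geq4$ and $3\nmid k$. No irreducible constituent of $\Z(\SU_k(5))\otimes\CC$ is trivial or a Weil character.
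\end{lemma}

\begin{proof}
The trivial character is excluded by Lemma \ref{basic}(3). The elementary abelian $3$-subgroups of maximal rank correspond to the orthogonal frames. They are the $\GU_k(5)$-conjugates of
\[ A=\{\operatorname{diag}(x_1,\dots,x_k):x_i^3=1,\ x_1\cdots x_k=1\}, \]
whose normalizer is $D\rtimes\Sym_k$, with $D$ the diagonal group.

Let $z\in\Z(\SU_k(5))$. A hyperplane of $A$ not of the form $x_i=x_j$ determines the frame, so it lies in no other conjugate of $A$. As $\partial z=0$, no flag of $z_A$ passes through it. Next, a term of codimension at least $2$ in a flag of $z_A$ is the intersection of two terms of the next rank in flags of $z_A$, by the relations defining $\St(A)$. By descending induction, all terms are intersections of hyperplanes $x_i=x_j$. Since $3\nmid k$, these intersections form the partition lattice on $k$ letters. So $z_A$ lies in its top homology $P_k$, and $\Z(\SU_k(5))$ embeds in the $\GU_k(5)$-module induced from $P_k$, with $D$ acting trivially on $P_k$.

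By \cite{Sta82}, the $\Sym_k$-module $P_k\otimes\CC$ is, up to the sign character, induced from a faithful linear character of the group generated by a $k$-cycle. So it has no constituent of dimension $1$. By Frobenius reciprocity, every irreducible $\GU_k(5)$-constituent $V$ of $\Z(\SU_k(5))\otimes\CC$ has $\dim V^D\geq2$.

On $D\cong C_6^k$, the character $\omega_k$ is the outer product of $k$ copies of $\rho-1$, where $\rho$ is the regular character of $C_6$. So it is multiplicity free on $D$. An irreducible character of $\GU_k(5)$ lying over a Weil character is a constituent of the product of $\omega_k$ with a linear character. It is therefore multiplicity free on $D$ too, and it cannot be $V$.
\end{proof}

\begin{theorem}\label{cross}
Suppose that $G$ satisfies (H1) and that:
\begin{quote}
(H2)\quad $G$ has a minimal normal subgroup $M=L_1\times\dots\times L_t$, where $L_i\cong L$ is simple of Lie type in odd characteristic $r\neq p$, and $p$ divides both $|L|$ and $|\Out(L)|$.
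\end{quote}
Then $G$ satisfies (St-QC).
\end{theorem}

\begin{proof}
Among the admissible $B$ such that $H_B$ normalizes every $L_i$, choose one with $m=m_p(H_B)$ largest, and subject to this with $|B|$ smallest. Then every elementary abelian $p$-subgroup of rank $m$ of $H=H_B$ maps onto $B$. Let $H_i$ be the image of $H$ in $\Aut(L_i)$ and let $B_i=H_i/L_i$. Since $B\cap C=1$, the group $H$ embeds in $\Gamma=\prod_iH_i$. It is normal there because $\Gamma/M$ is abelian.

\smallskip
(1) \emph{Let $A\in\A_p(H)$ have rank $m$, with image $A_i$ in $H_i$. Then $A_i$ has maximal rank in $H_i$ and $A\cap L_i=A_i\cap L_i\neq1$. Every member of $\A_p(H_i)$ of maximal rank maps onto $B_i$.}

The group $H$ is the fiber product of $H_i$ and $H/L_i$ over $B_i$. For $E\in\A_p(H_i)$, let $E^*\in\A_p(H)$ be the fiber product of $E$ and $AL_i/L_i$. As $A$ maps onto $B_i$,
\[ \rk E^*=\rk E+\rk(AL_i/L_i)-\rk B_i. \]
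We have $A\leq A_i^*$, so $A=A_i^*$. Hence $A_i$ has maximal rank and $A\cap L_i=A_i\cap L_i$. This intersection is nontrivial, since $A_i$ centralizes an element of order $p$ of $L_i$. If $E$ has maximal rank, then $E^*$ has rank $m$. So $E^*$ maps onto $B$, and $E$ maps onto $B_i$.

\smallskip
(2) \emph{$\btop(H)>0$, and no $L_i$ fixes a nonzero vector of $\Z(H)$.}

By (1), $\rk(A\cap L_i)=m_p(H_i)-\rk B_i=:m_i$ does not depend on $A$. Also $A\cap M=\prod_i(A\cap L_i)$, so $m=\rk B+\sum_i m_i$. A member of $\A_p(\Gamma)$ of maximal rank is the product of its projections. By (1) it maps onto $\Gamma/M$, and so it meets $H$ in rank $m$.

Each $H_i=L_iA_i$ is a $p$-extension, so $\Z(\Gamma)\neq0$ by Theorem \ref{QD}. Lemma \ref{residue} now gives a nonzero cycle of degree $m$ in a subgroup of $H$. Hence $\Z(H)\neq0$. The second assertion follows from Lemma \ref{residue} with $N=L_i$, together with Lemma \ref{basic}(3) for the group $C_{L_i}(A')$.

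\smallskip
(3) \emph{It suffices to prove that $\btop(H)\geq w(L)^t$.}

Apply Lemma \ref{propagation} with $\Delta$ empty and $\T$ the set of members of $\A_p(H)$ of rank $m$. If $A\in\T$ and $A<A'\in\A_p(G)$, then $A'$ centralizes each $A\cap L_i\neq1$, so it normalizes each $L_i$. By the choice of $m$, the group $\bar{A'}$ is not admissible. So the lemma applies, with $\tau=\btop(H)$. Since $N_C(B)=C_C(B)$, (H1) gives
\[ b(G)\geq|C:C_C(B)|\cdot\btop(H)\cdot|C_C(B)|_p\geq\btop(H)\,|C|_p. \]
As $|G|_p\leq|\Aut(M)|_p\,|C|_p$, this proves (3).

\smallskip
We now go through the three cases of Lemma \ref{degrees}.

\smallskip
\textbf{Case 1:} every nontrivial irreducible character of $L$ has degree at least $w(L)$.

By (2), $\Z(H)\otimes\CC$ contains an irreducible $M$-module $V_1\otimes\dots\otimes V_t$ with every $V_i$ nontrivial. Its dimension is at least $w(L)^t$.

\smallskip
\textbf{Case 2:} $p=3$ and $L=L_3^\varepsilon(q)$, with $q=r^f$, $3\mid q-\varepsilon$ and $3\nmid f$.

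Here $m_3(\Aut(L))=m_3(L)=2$. By (1), every $B_i$ is trivial and $H=M$. The graph $\A_3(L)$ is connected, since $L$ has no strongly $3$-embedded subgroup \cite[Section 6]{Asc93}. So $\btop(L)=1-\chi(\A_3(L))$.

Let $E\in\A_3(L)$. We have $r\geq5$ and $N_L(E)/C_L(E)\leq\GL_2(3)$, while $|C_L(E)|_r\leq q$ and $|L|_r=q^3$. So every orbit of simplices has length divisible by $q^2$, and $\btop(L)\equiv1\pmod{q^2}$. By Brown's theorem $3$ divides $\btop(L)$, and $q^2\equiv1\pmod3$. Therefore
\[ \btop(L)\geq2q^2+1\geq3\sqrt3\,\Big(\frac{q+1}2\Big)^2\geq3\sqrt3\,(q-\varepsilon)_3^2=w(L). \]

\smallskip
\textbf{Case 3:} $p=3$ and $L=U_n(5)$, with $3\mid n$ and $n\geq6$.

Call an irreducible character of $L$ \emph{large} if it is neither trivial nor a Weil character. By \cite[Theorem 4.1]{TZ96}, a large character has degree at least $(5^n+1)(5^{n-1}-25)/144$. This exceeds $5^{2n-5}>3^{3n/2-1}\geq w(L)$. We also use that $m_3(L)=n-2$, and that $m_3(\PGU_k(q))=k-1$ for odd $q\equiv-1\pmod 3$ \cite[Section 2]{DR23}.

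The $L_i$ with $B_i=1$ are direct factors of $H$. So it is enough to show that $\Z(L)$ has a large constituent, and that when $B_i\neq1$ every irreducible $L_i$-submodule $V$ of $\Z(H)\otimes\CC$ is large.

The subgroup $\SU_{n-1}(5)$ of $L$ has $3$-rank $n-2$, so $\Z(\SU_{n-1}(5))\subseteq\Z(L)$. This subspace is nonzero by Theorem \ref{QD}. By Lemma \ref{weil}, $\Z(L)$ has a large constituent.

Now let $B_i\neq1$. By (1), $m_3(H_i)=n-1$ and $m_i=n-2$. Lemma \ref{residue} gives $A'$ and a nonzero $D$-linear map $V\to\Z(D)\otimes\CC$, where $D=C_{L_i}(A')$ has $3$-rank $n-2$. In particular $O_3(D)=1$. So the image of $A'$ in $H_i$ meets $L_i$ trivially. It maps onto $B_i$, and hence it is generated by an element $\delta\in\PGU_n(5)\setminus L$ of order $3$.

If $\delta$ had no lift of order $3$ to $\GU_n(5)$, its centralizer in $\PGU_n(5)$ would be $(\GU_{n/3}(125)/C_6).3$. This group has $3$-rank at most $n/3+1<n-2$. So $\delta$ is represented by a diagonal matrix of order $3$. If it had three eigenspaces, the cube roots of unity on them would give a normal subgroup $C_3^2$ of its centralizer. This subgroup would meet $L$ nontrivially, contrary to $O_3(D)=1$.

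Thus $\delta$ has two eigenspaces, of dimensions $k\geq n/2$ and $n-k$. Since $\delta\notin L$, we have $3\nmid k$, and so $k\geq4$. The group $D$ has a normal subgroup of index prime to $3$ which is a quotient of $\SU_k(5)\times\SU_{n-k}(5)$ by a central $3'$-subgroup. Hence $\Z(D)=\Z(\SU_k(5))\otimes\Z(\SU_{n-k}(5))$. By Lemma \ref{weil}, $V$ is large.
\end{proof}

\section{The bound for arbitrary groups}

Theorem \ref{elimination} is the union of Theorems \ref{torus}, \ref{noouter} and \ref{cross}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be a counterexample of minimal order, so that (H1) holds. The Frattini subgroup $\Phi(G)$ is a $p'$-group. Also $O_p(G/\Phi(G))=1$, because $F(G/\Phi(G))=F(G)/\Phi(G)$. By Lemma \ref{basic}(6), $\Phi(G)=1$. Hence the generalized Fitting subgroup of $G$ is its socle
\[ N=F\times L_1\times\dots\times L_t, \]
with $F$ abelian and the $L_i$ simple, and $C_G(N)\leq N$. By Theorem \ref{elimination}, $F$ is a $2$-group. Let $U_i$ be a Sylow $2$-subgroup of $L_i$.

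We claim that $U_i$ normalizes no nontrivial $p$-subgroup of $\Aut(L_i)$. By Theorem \ref{elimination} and the classification, there are three possibilities.
\begin{itemize}
\item $\Aut(L_i)$ is a $p'$-group. There is nothing to prove.
\item $L_i$ is of Lie type in characteristic $2$. The claim is Lemma \ref{unipotent}.
\item $p=3$ and $L_i=D_4(q)$ with $q=3^f$ and $3\nmid f$. Suppose that $U_i$ normalizes a $3$-subgroup $E\neq1$. Every proper parabolic subgroup has index divisible by $q+1$, so $E\cap L_i=1$ by the Borel--Tits theorem. Then $U_i$ centralizes a graph automorphism of order $3$. The centralizer of such an automorphism embeds in $G_2(q)$ \cite[Proposition 4.9.2]{GLS98}, and $|G_2(q)|_2<|L_i|_2$. This is a contradiction.
\end{itemize}

Suppose that the $2$-group $U=F\times U_1\times\dots\times U_t$ normalizes some $E\in\A_p(G)$. By the claim, $E\cap N$ projects trivially to each $L_i$, so $E\cap N=1$. Then $[E,U]\leq E\cap N=1$. As $U_i\neq1$, the group $E$ normalizes each $L_i$, and by the claim it centralizes $L_i$. Hence $E\leq C_G(N)\leq N$, which is impossible. By Lemma \ref{basic}(2), $b(G)\geq|G|_p$, so $G$ is not a counterexample.
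\end{proof}

\begin{proof}[Proof of Corollary \ref{radical}]
The poset is homotopy equivalent to $\A_p(N_G(R)/R)$ by \cite[Propositions 2.1 and 6.1]{Qui78}. Apply Theorem \ref{main} and the universal coefficient theorem.
\end{proof}

\appendix
\section{Character degrees and Sylow orders}

Write $d(L)$ for the least degree of a nontrivial irreducible complex character of $L$. Let $L$ be a simple group of Lie type over $\mathbb F_q$, with $q=r^f$ odd, and let $\ell$ be the rank of the underlying algebraic group. We use the following bounds from \cite{LS74,SZ93}.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|}
\hline
Group $L$ & Lower bound for $d(L)$\\ \hline
any type, $q\geq27$ & $(q^\ell-1)/2$\\
$L_n(q)$, $n\geq5$ & $q^{n-1}-1$\\
$U_n(q)$, $n\geq5$ & $(q^n-q)/(q+1)$\\
$D_4(q)$, ${}^3D_4(q)$, $q\geq 5$ & $q^3(q^2-1)$\\
$E_6(q)$, ${}^2E_6(q)$ & $q^9(q^2-1)$\\ \hline
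\end{tabular}
\end{center}

\begin{lemma}\label{degrees}
Let $p\neq r$ be an odd prime dividing both $|L|$ and $|\Out(L)|$. Then one of the following holds:
\begin{enumerate}
\item $d(L)\geq w(L)$;
\item $p=3$ and $L=L_3^\varepsilon(q)$, with $3\mid q-\varepsilon$ and $3\nmid f$;
\item $p=3$ and $L=U_n(5)$, with $3\mid n$ and $n\geq6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $p\mid f$. Write $f=pf_0$ and $q=q_0^p$, and put $x=p(q_0+1)/2$. Let $e$ be the order of $q$ modulo $p$, and let $\Phi_e$ be the cyclotomic polynomial. Then
\[ (q^e-1)_p=p\,\Phi_e(q_0)_p\leq x^{\varphi(e)}. \]
For $e\leq2$ this holds because $\Phi_e(q_0)$ is even. For $e\geq3$ it holds because $p\geq5$, $\varphi(e)\geq2$ and $\Phi_e(q_0)\leq(q_0+1)^{\varphi(e)}$. The multiplicity of $\Phi_e$ in the order polynomial of $L$ is at most $\ell/\varphi(e)$. So $|\Inndiag(L)|_p\leq x^\ell|W|_p$, where $W$ is the Weyl group \cite[Theorem 4.10.2]{GLS98}. The $p$-part of the product of $|W|$ with the number of diagram symmetries is at most $3^{\ell-1}$. Hence $|\Aut(L)|_p\leq3^{\ell-1}f_p\,x^\ell$.

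Next, $4xf_p\leq2p^2(q_0+1)f_0\leq q$. For $p=3$ this uses $q_0\geq5f_0$, and for $p\geq5$ it uses $q_0\geq3f_0$. Therefore
\[ w(L)\leq\frac{f_p}{\sqrt3}\,(3x)^\ell\leq\frac{\sqrt3}4\,q^\ell\leq\frac{q^\ell-1}2\leq d(L). \]

Now suppose that $p\nmid f$. Then either $L=L_n^\varepsilon(q)$ with $p\mid\gcd(n,q-\varepsilon)$, or $p=3$ and $L$ has type $D_4$, ${}^3D_4$, $E_6$ or ${}^2E_6$. In the second case $q\geq5$ and $(q\pm1)_3\leq3q/5$. For the first two types, $w(L)\leq9\sqrt3\,(3q/5)^4<3q^4$. For the last two, $w(L)\leq81\sqrt3\,(3q/5)^6<7q^6$. So (1) holds.

Let $L=L_n^\varepsilon(q)$. If $n=3$ we are in case (2), so let $n\geq5$. Put $y=(q-\varepsilon)_p\leq(q-\varepsilon)/2$. Then
\[ w(L)=\gamma\,(n!)_p\,y^{n-1}\leq\gamma^ny^{n-1}. \]
If $\varepsilon=+$, this is at most $2(\sqrt3/2)^n(q-1)^{n-1}\leq q^{n-1}-1$.

If $\varepsilon=-$, it suffices to show that $\theta=w(L)(q+1)/q^n$ is at most $0.92$. We have
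\[ \theta\leq2\Big(\frac{\gamma\,(q+1)}{2q}\Big)^n. \]
If $p\geq5$, then $\gamma<3/2$ and $q\geq9$, so $\theta\leq2(5/6)^5<0.81$. If $p=3$ and $q\geq17$, then $\theta\leq2(0.917)^n$, which is less than $0.92$ for $n\geq9$. For $n=6$ we gain a factor $\sqrt3$, as $(6!)_3=\gamma^4$, and so $\theta<0.69$. If $p=3$ and $q=11$, then $y=3$ and $\theta\leq4(3\sqrt3/11)^6<0.05$. Only $p=3$ with $q=5$ remains, which is case (3).
\end{proof}

\end{document}
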